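\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\G{{\mathbb G}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\coh}{\operatorname{co}_h}
\newcommand{\im}{\operatorname{Im}}

\title[Carath\'eodory's theorem and horizontal convexity]{Failure of Carath\'eodory's theorem for horizontal convexity in the Heisenberg group and topology of horizontally convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
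Horizontally convex (h-convex) hulls and envelopes in the Heisenberg group are constructed by iterating a convexification operator, and it has been an open question how many iterations are needed. We show that no finite number suffices. There are four points whose h-convex hull is not closed, and the Carath\'eodory number is infinite. For a generic smooth coercive function, the iteration for the h-convex envelope terminates only if the function is already h-convex. For a class of radial functions we find the exact rate of convergence, which is $1/k$. In contrast, the topology of h-convex domains is Euclidean: every connected open h-convex set in a Heisenberg group is diffeomorphic to a Euclidean space. We determine all Carnot groups with this property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The purpose of this paper is to decide whether convex hulls and envelopes in the first Heisenberg group $\H$ can be built in finitely many steps. In $\R^n$ this is guaranteed by Carath\'eodory's theorem: each point in the convex hull of a set is a convex combination of $n+1$ points of the set. As a result, hulls of compact sets are compact, and envelopes are given by a minimization over finitely many points.

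We first fix the setting. We identify $\H$ with $\R^3=\C\times\R$, write $p=(x,y,z)=(w,z)$ with $w=x+iy$, and use the group law
\[
(w,z)\cdot(w',z')=\Big(w+w',\ z+z'+\frac12\im(\ol w w')\Big).
\]
The last coordinate of $p^{-1}\cdot q$ is
\begin{equation}\label{theta}
\Theta(p,q)=z_q-z_p-\frac12\im(\ol{w_p}\,w_q).
\end{equation}
This function is antisymmetric and is affine in each variable. The horizontal plane at $p$ is $\H_p=\{q:\Theta(p,q)=0\}$. The Euclidean segment $[p,q]$, and the line containing it when $p\neq q$, are called horizontal if $\Theta(p,q)=0$.

Following \cite{DGN, LMS}, a set is h-convex if it contains every horizontal segment whose endpoints it contains, and a function is h-convex if it is convex on every horizontal line. A function is h-quasiconvex if its sublevel sets are h-convex. See \cite{BR, Ri, CCP2, ACM} for the basic theory. Some other notions of convexity in $\H$ lead to unbounded hulls of finite sets \cite{MR, CCP1}.

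The h-convex hull $\coh E$ is the smallest h-convex set containing $E$. If $L(E)$ denotes the union of all horizontal segments with endpoints in $E$, including the degenerate ones, then
\[
\coh E=\bigcup_{k\geq 0}L^k(E).
\]
There are two corresponding operators on functions. Kijowski, Liu and Zhou \cite[Theorem 2.12]{KLZ} showed that the iterates of
\[
T[f](p)=\inf\big\{\max\{f(p_1),f(p_2)\}:\ p\in[p_1,p_2],\ \Theta(p_1,p_2)=0\big\}
\]
decrease to the h-quasiconvex envelope $Q(f)$, the greatest h-quasiconvex minorant of a function $f$ bounded below. Earlier, Liu and Zhou \cite{LZ} introduced
\begin{equation}\label{def S}
S[u](p)=\inf\Big\{\sum_{i=1}^3c_iu(p_i):\ p_i\in\H_p,\ c_i\geq0,\ \sum_{i=1}^3c_i=1,\ \sum_{i=1}^3c_ip_i=p\Big\}
\end{equation}
to study the convexity of solutions of subelliptic equations. Call $u$ coercive if $u(p)/|p|\to\infty$ as $|p|\to\infty$, where $|\cdot|$ is the Euclidean norm. By \cite[Theorem 4.8]{LZ}, for continuous coercive $u$ we have
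\begin{equation}\label{LZ limit}
S^k[u]\searrow\Gamma u\quad\text{as }k\to\infty,
\end{equation}
where $\Gamma u$ is the h-convex envelope, the greatest h-convex minorant of $u$.

Examples in \cite[Example 4.5]{LZ} and \cite[Section 2.3]{KLZ} show that a single application of $S$ or $T$ is not enough. The question of how many iterations are needed is raised in \cite{KLZ} after Theorem 2.12. To our knowledge, it has not been known for any of $L$, $T$ and $S$ whether finitely many always suffice. We give a negative answer for all three.

\subsection{Hulls of finite sets and the quasiconvex envelope}
Our first result shows that both Carath\'eodory's theorem and the compactness of hulls are lost already for finite sets.

\begin{thm}[Failure of Carath\'eodory's theorem]\label{thm hull}
\
\begin{enumerate}
\item[(i)] There is a set $K\subset\H$ of four points such that $0\in\ol{\coh K}\setminus\coh K$. In particular, $L^k(K)\neq L^{k+1}(K)$ for all $k$. The h-convex hull of at most three points is always compact.
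\item[(ii)] For every $n$ there is a finite set $E\subset \H$ and a point of $\coh E$ that does not belong to $\coh E'$ for any $E'\subset E$ with at most $n$ points.
\end{enumerate}
\end{thm}

Phenomena of this kind are known for bi-convexity \cite{AH} and for lamination convexity of matrices \cite{Ko}, and our spiral constructions are related to the cyclic configurations used in those theories. There the admissible directions are the same at every point, while our examples depend on the twisting of the planes $\H_p$. The two constructions answer the question in \cite{KLZ}.

\begin{thm}[Non-termination of quasiconvexification]\label{thm T}
\
\begin{enumerate}
\item[(i)] Let $K$ be as in Theorem \ref{thm hull}(i). The polynomial $f(p)=\prod_{a\in K}|p-a|^2$ satisfies $T^k[f](0)>Q(f)(0)$ for all $k$.
\item[(ii)] For every $k\geq1$ there is a finite subset of the Euclidean unit ball whose Euclidean distance function $d$ satisfies $T^k[d]-Q(d)\geq 1/(50k)$ at some point of the ball.
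\end{enumerate}
\end{thm}

\subsection{Iteration for the convex envelope}
The operator $S$ is stronger than $T$, since it combines three points of a horizontal plane at once. For the polynomial above, it reaches the value $0$ at the origin in one step. Nevertheless, termination of the sequence $S^k[u]$ turns out to be exceptional.

\begin{thm}[Generic non-termination of convexification]\label{thm generic}
There is a residual, and hence dense, subset $\mathcal R$ of $C^\infty(\H)$ in the Whitney $C^\infty$ topology with the following property. If $u\in\mathcal R$ is coercive and not h-convex, then $S^k[u]\neq\Gamma u$ for every $k$.
\end{thm}

The set $\mathcal R$ is described in Definition \ref{def generic}. The proof rests on a rigidity property: if the iteration stops, then all the points used to represent one value of $\Gamma u$ give the same Euclidean tangent hyperplane of the graph of $u$. A generic function has too few such configurations.

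We can say more for functions of the Kor\'anyi gauge $\rho(w,z)=(|w|^4+16z^2)^{1/4}$.

\begin{thm}[Exact rate for radial functions]\label{thm rate}
Let $\eta\in C([0,\infty))$ be strictly increasing with $\eta(t)/t^2\to\infty$ as $t\to\infty$, and let $\chi$ be its convex envelope. Let $(a,b)$ be a component of $\{\chi<\eta\}$ with $a>0$. Set $u=\eta(\rho)$ and $D=\{a<\rho<b\}$. Then $\Gamma u=\chi(\rho)$ in $D$. Moreover, there is $C>0$ such that for every $p\in D$ with $z_p\neq0$ and some $c(p)>0$,
\[
\frac{c(p)}{k}\leq S^k[u](p)-\Gamma u(p)\leq\frac Ck\quad\text{for all }k\geq1.
\]
\end{thm}

This applies, for instance, to the polynomial $u=(\rho^4-1)^3$; see Example \ref{ex poly}.

\subsection{Topology of h-convex domains}
An h-convex set may be disconnected \cite{CCP2}, and by the results above the hull has no finite description. One might therefore expect h-convex domains to have complicated topology. This happens in most Carnot groups, but not in the Heisenberg groups. In a Carnot group $\G$, h-convexity is defined by means of the horizontal lines $s\mapsto p\cdot\exp(sv)$ with $v$ in the first layer.

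\begin{thm}[Topology of h-convex domains]\label{thm top}
For a Carnot group $\G$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every nonempty connected open h-convex subset of $\G$ is diffeomorphic to $\R^n$.
\item[(b)] Every such set is simply connected.
\item[(c)] $\dim[\G,\G]\leq1$.
\end{enumerate}
In particular, (a) holds in all Heisenberg groups.
\end{thm}

No boundedness or boundary regularity is assumed. The closest earlier result we know is that a closed $C^2$ surface in $\H$ with bounded horizontal mean curvature has genus at most one \cite{CHMY}.

\subsection{Notations}
For $h\in\C$ we write $p\cdot h$ for $p\cdot(h,0)$, so that $h\mapsto p\cdot h$ is an affine parametrization of $\H_p$. Left and right translations are affine maps of $\R^3$. Left translations, rotations about the $z$-axis and the dilations $\delta_\lambda(w,z)=(\lambda w,\lambda^2z)$ send horizontal lines to horizontal lines. The symbol $\nabla$ denotes the Euclidean gradient. Results in \cite{KLZ, LZ} are numbered as in their arXiv versions.

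\section{Basic properties of the convexification operators}

We collect a few facts for later use. The operator $S$ is monotone, satisfies $S[u]\leq u$, and $S[\alpha+\beta u]=\alpha+\beta S[u]$ for constants $\alpha\in\R$, $\beta>0$. It fixes Euclidean convex functions. If $S[f]=f$, then $f$ is h-convex. From the definition of $T$ we get
\begin{equation}\label{sublevel}
\{T^k[f]<t\}=L^k(\{f<t\})\quad\text{for all }t\in\R.
\end{equation}
Since $\Theta$ is continuous, $L$ maps compact sets to compact sets. Passing to convergent subsequences of endpoints, we also see that
\begin{equation}\label{intersection}
\bigcap_{j}L^k(K_j)=L^k\Big(\bigcap_jK_j\Big)\quad\text{for compact sets }K_1\supset K_2\supset\cdots.
\end{equation}

\begin{lem}[Attainment of the infimum]\label{lem attain}
If $v:\H\to\R$ is lower semicontinuous and coercive, then so is $S[v]$, and the infimum defining $S[v](p)$ is attained for every $p$.
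\end{lem}

\begin{proof}
We may assume $v\geq0$. For every $M>0$ there is $C_M$ such that $v\geq M|\cdot|-C_M$. The same bound holds for $S[v]$, which is therefore coercive.

Let $p^j\to p$, and let $(c_i^j,p_i^j)$ be admissible in \eqref{def S} at $p^j$ with $\sum_ic_i^jv(p_i^j)\to a<\infty$. Along a subsequence, $c_i^j\to c_i$. If $c_i>0$, then $p_i^j$ is bounded, and we may assume that $p_i^j\to p_i\in\H_p$. If $c_i=0$, then $\limsup_jc_i^j|p_i^j|\leq a/M$ for all $M$, so $c_i^jp_i^j\to0$, and we set $p_i=p$. Thus $(c_i,p_i)$ is admissible at $p$ and $\sum_ic_iv(p_i)\leq a$. This proves lower semicontinuity, and the choice $p^j=p$ proves attainment.
\end{proof}

We say that a set $E$ is \emph{stable} if it contains every point $p$ that is a convex combination of points of $E\cap\H_p$. Stable sets are h-convex.

\begin{lem}[Horizontal lines in a plane]\label{lem plane}
Let $\Pi\subset\H$ be an affine plane. There is at most one point $o$ with $\H_o=\Pi$. Every other point $q\in\Pi$ lies on exactly one horizontal line contained in $\Pi$, namely $\lambda_q=\Pi\cap\H_q$, and this line passes through $o$ if $o$ exists. Any union of such lines is stable.
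\end{lem}

\begin{proof}
By \eqref{theta}, the plane $\H_o$ determines $o$. For $q\in\Pi$ with $q\neq o$, the planes $\Pi$ and $\H_q$ are distinct and contain $q$, so they meet in a line. If $o$ exists, then $q\in\H_o$ implies $o\in\H_q$.

Let $E$ be a nonempty union of such lines, and let $p$ be a convex combination of points of $E\cap\H_p$. If $p=o$, then $p\in E$. Otherwise these points lie on $\lambda_p$, and one of them, say $q$, is different from $o$. Then $\lambda_p=\lambda_q\subset E$.
\end{proof}

\section{Horizontal convex hulls of finite sets}

\subsection{Four points with non-closed hull}
We place three points in the plane $z=0$ around the origin and one point above this plane. The horizontal segments between them produce a spiral that converges to the origin.

\begin{proof}[Proof of Theorem \ref{thm hull}(i)]
Let $\gamma=e^{-2\pi i/3}$, and for $j\geq1$ set
\[
a_j=(\gamma^{j+1}-\gamma^j,\,0),\qquad q_j=\Big(\frac{\gamma^j}{j},\ \frac{\sqrt3}{4j}\Big).
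\]
The sequence $a_j$ has period three. Let $K=\{a_1,a_2,a_3,q_1\}$. We have
\[
\Theta(q_j,a_j)=-\frac{\sqrt3}{4j}-\frac{\im(\gamma-1)}{2j}=0,\qquad q_{j+1}=\frac{jq_j+a_j}{j+1}.
\]
By induction $q_j\in\coh K$ for all $j$, and $q_j\to0$.

On the other hand, $\Theta(a_j,a_{j+1})=3\sqrt3/4\neq0$. Hence every nondegenerate horizontal segment with endpoints in
\[
\{z>0\}\cup\{a_1,a_2,a_3\}
\]
has an endpoint in $\{z>0\}$, and this set is h-convex. It contains $K$ but not $0$. Thus $0\in\ol{\coh K}\setminus\coh K$. Since each $L^k(K)$ is compact, none of them is h-convex.

Finally, let $E$ consist of at most three points. It lies in a plane $\Pi$, and we use Lemma \ref{lem plane}. Suppose that $o$ does not exist or that $o\notin L(E)$. Then for every horizontal line $\lambda\subset\Pi$, the set $L(E)\cap\lambda$ is the convex hull of $E\cap\lambda$, so $\coh E=L(E)$. If $o\in L(E)$, then $\bigcup_{q\in E}[o,q]$ is contained in $\coh E$ and meets each horizontal line in $\Pi$ in a segment, so it equals $\coh E$. In both cases the hull is compact.
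\end{proof}

\begin{proof}[Proof of Theorem \ref{thm T}(i)]
The sets $K_j=\{f\leq1/j\}$ are compact and decrease to $K$. If $T^k[f](0)=0$, then \eqref{sublevel} and \eqref{intersection} give $0\in L^k(K)$, which is false. Hence $T^k[f](0)>0$.

Since $q_j\in\coh K$, a left translation gives $0\in\coh(q_j^{-1}\cdot K)$. The function $Q(f)$ is h-quasiconvex and $0\leq Q(f)\leq f$. Therefore
\[
0\leq Q(f)(0)\leq\max_{a\in K}f(q_j^{-1}\cdot a)\to0\quad\text{as }j\to\infty. \qedhere
\]
\end{proof}

\subsection{Unbounded Carath\'eodory number}
Our second construction is a tall spiral in which convexification can only start from the bottom. For $j\geq0$ let
\[
e_j=\Big(i^j,\ \frac j2\Big),\qquad b_j=\frac{3e_{j+1}-e_j}{2}=\Big(i^j\,\frac{3i-1}{2},\ \frac j2+\frac34\Big),
\]
and let $E_N=\{e_0,b_0,\ldots,b_{N-1}\}$ for $N\geq1$. As $\Theta(e_j,e_{j+1})=0$, the segment $[e_j,b_j]$ is horizontal and contains $e_{j+1}$. Thus $e_N\in\coh E_N$. Also, $|w|^2=5/2$ at $b_j$, so that $e_N\notin E_N$ and
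\begin{equation}\label{unrelated}
|\Theta(b_j,b_{j+m})|=\Big|\frac m2-\frac54\sin\frac{m\pi}{2}\Big|\geq\frac34\quad\text{for all }m\geq1.
\end{equation}
All of these points lie in the convex cylinder $\{|w|\leq2\}$, in which
\begin{equation}\label{speed}
\Theta(p,q)=0\quad\text{implies}\quad|z_p-z_q|\leq2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm hull}(ii)]
Suppose that $E'\subset E_N$ and $e_N\in\coh E'$. Order the points of $E'$ by their $z$-coordinate, and divide $E'$ into groups at every gap larger than $2$. The h-convex hull of a group lies in its Euclidean convex hull. By \eqref{speed}, the union of the h-convex hulls of the groups is h-convex, so it equals $\coh E'$.

By \eqref{unrelated}, a group that does not contain $e_0$ is already h-convex. Hence $e_N$ lies in the hull of a group containing $e_0$. Comparing heights, we get $N/2\leq2(\#E'-1)$. It suffices to take $E=E_N$ with $N=4n$.
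\end{proof}

\begin{proof}[Proof of Theorem \ref{thm T}(ii)]
Let $N=4k+1$. For $p\in E_N$, let
\[
B(p)=\{(w,z):|w-w_p|\leq1/10,\ |z-z_p|\leq1/10\}.
\]
These sets are convex and lie in $\{|w|\leq2\}$. On $B(b_j)\times B(b_l)$, the function $\Theta$ differs from $\Theta(b_j,b_l)$ by at most $4/10$. By \eqref{unrelated}, the set $F=\bigcup_{j<N}B(b_j)$ is h-convex. Using \eqref{speed} and induction on $m$, we obtain
\[
L^m(F\cup B(e_0))\subset F\cup\{z\leq2m+1/10\}.
\]
The point $e_N$ is not in $F$ and has height $2k+1/2$. Hence $e_N\notin L^k(F\cup B(e_0))$.

Let $\lambda=N^{-1/2}$. The set $\delta_\lambda(E_N)$ and the point $p=\delta_\lambda(e_N)$ lie in the unit ball. The distance function $d$ to $\delta_\lambda(E_N)$ satisfies
\[
\{d<1/(10N)\}\subset\delta_\lambda(F\cup B(e_0)).
\]
By \eqref{sublevel}, $T^k[d](p)\geq1/(10N)\geq1/(50k)$. On the other hand, $Q(d)(p)=0$ because $p\in\coh\delta_\lambda(E_N)$.
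\end{proof}

\begin{rmk}
In a Carnot group of step two, any two noncommuting horizontal vectors generate an h-convex subgroup isomorphic to $\H$. The two counterexamples in Theorem \ref{thm hull} therefore exist in every such group.
\end{rmk}

\section{Iterated convexification of functions}

\subsection{Rigidity of finite termination}
We call a Euclidean affine function $\ell$ an \emph{upper tangent} of $f$ at $p$ if $f(p)=\ell(p)$ and $f(q)\leq\ell(q)+o(|q-p|)$ as $q\to p$. If $f$ is h-convex, then on each horizontal line through $p$ the function $f-\ell$ is convex and has derivative zero at $p$. Hence
\begin{equation}\label{support}
f\geq\ell\quad\text{on }\H_p.
\end{equation}
Although \eqref{support} says nothing outside $\H_p$, the whole function $\ell$ propagates along horizontal segments on which $f$ is affine.

\begin{lem}[Propagation of upper tangents]\label{lem tangent}
Let $f$ be h-convex in $\H$ and affine on a horizontal segment $[p,q]$ with $p\neq q$. If $\ell$ and $\ell'$ are upper tangents of $f$ at $p$ and $q$ respectively, then $\ell=\ell'$.
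\end{lem}

\begin{proof}
After a left translation, a rotation and a dilation, we have $p=0$ and $q=(1,0,0)$. Subtracting $\ell$, we may assume that $\ell=0$. The restriction of $f$ to the $x$-axis is then differentiable at $p$ and $q$, and it vanishes on $[p,q]$. It follows that $\ell'=By+Az$ for some $A,B\in\R$.

For $0<s<1$ and $\vep\in\R$, the line $t\mapsto(s+t,\ \vep t,\ \vep st/2)$ is horizontal. Using the convexity of $f$ on this line between $t=-s$ and $t=1-s$, we get
\begin{align*}
0=f(s,0,0)&\leq(1-s)f\Big(0,-\vep s,-\frac{\vep s^2}{2}\Big)+sf\Big(1,\vep(1-s),\frac{\vep s(1-s)}{2}\Big)\\
&\leq\vep s(1-s)\Big(B+\frac{As}{2}\Big)+o(|\vep|).
\end{align*}
Since $\vep$ may have either sign, $B+As/2=0$ for all $s\in(0,1)$. Thus $A=B=0$.
\end{proof}

For $u\in C^2(\H)$ and an affine function $\ell$, let
\[
\tau_q(p)=u(q)+\langle\nabla u(q),p-q\rangle,\qquad\mathcal C(\ell)=\{q\in\H:\tau_q=\ell\}.
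\]

\begin{prop}[Structure of a terminating iteration]\label{prop structure}
Let $u\in C^2(\H)$ be coercive, and suppose that $f=S^k[u]$ satisfies $S[f]=f$. Then $f$ has an upper tangent $\ell_p$ at each $p\in\H$ such that the following hold.
\begin{enumerate}
\item[(a)] For every $R>0$ there is $C$ such that $f(q)\leq\ell_p(q)+C|q-p|^2$ whenever $|p|,|q|\leq R$.
\item[(b)] The point $p$ belongs to every stable set containing $\mathcal C(\ell_p)$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $f$ is h-convex, and it is coercive and bounded below by Lemma \ref{lem attain}. The sets $F_j=\{S^j[u]=f\}$ increase with $j$, and $F_k=\H$. We define $\ell_p$ and prove (a) and (b) for $p\in F_j$ by induction on $j$. For $p\in F_0$ we take $\ell_p=\tau_p$, which works because $f\leq u$.

Let $p\in F_{j+1}\setminus F_j$. By Lemma \ref{lem attain}, there is a convex combination $p=\sum_ic_ip_i$ with $c_i>0$ and $p_i=p\cdot h_i$, $h_i\in\C$, that attains $S^{j+1}[u](p)$. Then
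\[
f(p)=S[f](p)\leq\sum_ic_if(p_i)\leq\sum_ic_iS^j[u](p_i)=f(p).
\]
Hence $f(p)=\sum_ic_if(p_i)$ and $p_i\in F_j$. In particular, $p_i\neq p$. Since $\sum_ic_ih_i=0$, we also have
\begin{equation}\label{translate}
f(q)=S[f](q)\leq\sum_ic_if(q\cdot h_i)\quad\text{for all }q\in\H,
\end{equation}
with equality at $q=p$. The maps $q\mapsto q\cdot h_i$ are affine, so
\[
\ell_p(q)=\sum_ic_i\,\ell_{p_i}(q\cdot h_i)
\]
is an upper tangent of $f$ at $p$.

By \eqref{support}, $f(p_i)\geq\ell_p(p_i)$ for each $i$. Both sides have the weighted average $f(p)$, so equality holds for each $i$. By convexity and \eqref{support}, $f=\ell_p$ on $[p,p_i]$. Lemma \ref{lem tangent} now gives $\ell_{p_i}=\ell_p$. A stable set containing $\mathcal C(\ell_p)$ thus contains all $p_i$ by the induction hypothesis, and so it contains $p$. This proves (b).

To prove (a), let $|p|\leq R$. Since $\ell_p(p)\geq\inf f$ and $\ell_p(p\cdot h)\leq u(p\cdot h)$ for $|h|=1$, the slope of $h\mapsto\ell_p(p\cdot h)$ is bounded in terms of $R$. Therefore
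\[
f(p_i)=\ell_p(p_i)\leq C_R(1+|p_i|).
\]
By coercivity, $p_i$ and $h_i$ are bounded in terms of $R$. For $|q|\leq R$, the points $q\cdot h_i$ are then bounded, and $|q\cdot h_i-p_i|\leq(1+|h_i|)|q-p|$. We obtain (a) from \eqref{translate} and the induction hypothesis with a larger radius.
\end{proof}

\subsection{Generic functions}
We next count the configurations that Proposition \ref{prop structure} allows. Submanifolds in the following definition may be empty.

\begin{defi}[Functions in general position]\label{def generic}
Let $\mathcal R$ be the set of $u\in C^\infty(\H)$ satisfying these conditions.
\begin{enumerate}
\item[(G1)] Each set $\mathcal C(\ell)$ has at most four points, and it has four points for at most countably many $\ell$.
\item[(G2)] The triples of distinct points with $\tau_{q_1}=\tau_{q_2}=\tau_{q_3}$ form a one-dimensional submanifold of $\H\times\H\times\H$.
\item[(G3)] The pairs of distinct points with $\tau_{q_1}=\tau_{q_2}$ and $\Theta(q_1,q_2)=0$ form a one-dimensional submanifold of $\H\times\H$.
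\end{enumerate}
\end{defi}

The multijet transversality theorem \cite[Chapter II, Theorem 4.13]{GG} states that, for a residual set of $u$, the map sending $m$ distinct points to the $1$-jets of $u$ at these points is transverse to a given submanifold of the multijet space. We identify the $1$-jet at $q$ with $(q,\tau_q)\in\R^3\times\R^4$. The condition $\tau_{q_1}=\cdots=\tau_{q_m}$ defines a submanifold of codimension $4(m-1)$. For generic $u$, its preimage has dimension $3m-4(m-1)=4-m$, and is empty if $m=5$. Taking $m=3,4,5$ gives (G1) and (G2). Since $d\Theta\neq0$, the condition in (G3) has codimension five. Hence $\mathcal R$ is residual.

\begin{proof}[Proof of Theorem \ref{thm generic}]
Suppose that $f:=S^k[u]=\Gamma u$. By \eqref{LZ limit}, $S[f]=f$, so Proposition \ref{prop structure} applies. The function $f$ is continuous by Lemma \ref{lem attain} and Proposition \ref{prop structure}(a). Since $u$ is not h-convex, $U=\{f<u\}$ is a nonempty open set.

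We first show that $\mathcal C(\ell_p)$ has four points for almost every $p\in U$. Let $Z$ be the union of the following lines:
\begin{itemize}
\item the lines through $q_1$ and $q_2$, for the pairs in (G3);
\item the lines $\Pi\cap\H_{q_1}$, for the triples in (G2) that span a plane $\Pi\neq\H_{q_1}$.
\end{itemize}
Both families are smoothly parametrized by one-dimensional manifolds, so $Z$ has Lebesgue measure zero.

Let $p\in U$ and suppose that $\mathcal C=\mathcal C(\ell_p)$ has at most three points. Note that $p\notin\mathcal C$, since $\ell_p(p)=f(p)<u(p)$. By Proposition \ref{prop structure}(b), $\mathcal C$ is not stable. Every subset of a non-horizontal line is stable, so only two cases remain. If $\mathcal C$ has at least two points and lies on a horizontal line, then this line is a stable subset of $Z$. If $\mathcal C$ spans a plane $\Pi$, then by Lemma \ref{lem plane} the union of the lines $\lambda_q$ with $q\in\mathcal C$, $\H_q\neq\Pi$, is a stable subset of $Z$ containing $\mathcal C$. In both cases $p\in Z$. By (G1), there is thus a countable set $\Lambda$ of affine functions such that $\ell_p\in\Lambda$ for all $p\in U\setminus Z$.

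We next show that $f$ is affine on every horizontal segment in $U$. Fix a unit vector $v\in\C$. The lines $s\mapsto p\cdot sv$ foliate $\H$, and by Fubini's theorem almost all of them meet $Z$ in a set of length zero. On such a line, $g(s)=f(p\cdot sv)$ is convex, and it is locally semiconcave by Proposition \ref{prop structure}(a). Hence $g'$ is locally Lipschitz. For almost every $s$ with $p\cdot sv\in U$, the number $g'(s)$ is the slope along this line of a member of $\Lambda$, so it belongs to a fixed countable set. The derivative of a Lipschitz function vanishes almost everywhere on each level set. Therefore $g''=0$ almost everywhere on $\{s:p\cdot sv\in U\}$. The claim follows for almost all lines of this family, and then for all of them, because $f$ is continuous and $U$ is open.

Finally, fix $p\in U$. By coercivity, $f$ is not affine on any ray. Hence each ray $\{p\cdot sv:s>0\}$ with $|v|=1$ has a first point $q_v$ outside $U$. The function $f$ is affine on $[p,q_v]$, and $\tau_{q_v}$ is an upper tangent of $f$ at $q_v$. Lemma \ref{lem tangent} yields $\tau_{q_v}=\ell_p$ for every $v$. Thus $\mathcal C(\ell_p)$ is infinite, contradicting (G1).
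\end{proof}

\subsection{Exact rate of convergence}
The gauge $\rho$ is known to be h-convex \cite{DGN}. We need a precise form of this fact. At each point other than the origin, the second derivative of $\rho$ vanishes in some horizontal direction. However, outside the plane $z=0$, the gauge is still uniformly convex to fourth order on horizontal lines.

\begin{lem}[Fourth order convexity of the gauge]\label{lem gauge}
For each $p\neq0$ there is a real affine function $l_p$ on $\C$ with $l_p(0)=\rho(p)$ such that $G_p(h)=\rho(p\cdot h)-l_p(h)$ has the following properties.
\begin{enumerate}
\item[(i)] $G_p\geq0$. In particular, $S[\rho]=\rho$.
\item[(ii)] For each compact set $F\subset\{z\neq0\}$ there is $c>0$ such that $G_p(h)\geq c\min\{|h|^4,|h|\}$ for all $p\in F$ and $h\in\C$.
\item[(iii)] There is a unit vector $v\in\C$ such that $G_p(sv)\leq2s^4/\rho(p)^3$ for all $|s|\leq\rho(p)/2$.
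\end{enumerate}
\end{lem}

\begin{proof}
Write $p=(w,z)$, $r=\rho(p)$ and $\zeta=|w|^2+4iz$, so that $|\zeta|=r^2$. The group law gives
\[
\rho(p\cdot h)^2=\big|\zeta+2\ol wh+|h|^2\big|.
\]
Let $A=A_1+iA_2=\ol\zeta\,\ol wh/r^3$ and $l=l_p(h)=r+A_1$. Then $|A|=|w||h|/r\leq|h|$. Multiplying the expression inside the modulus by $\ol\zeta/r^2$, we obtain
\[
r^2+2rA+|A|^2-\frac{4iz|h|^2}{r^2}.
\]
Its real part is $l^2+A_2^2$, and hence
\begin{equation}\label{identity}
\rho(p\cdot h)^4=(l^2+A_2^2)^2+\Big(2rA_2-\frac{4z|h|^2}{r^2}\Big)^2.
\end{equation}
This implies $G_p\geq0$. Averaging over an admissible combination gives $S[\rho](p)\geq\rho(p)$, which is also clear at $p=0$. This proves (i).

For (ii), choose $\delta>0$ such that $r/2\leq l\leq\rho(p\cdot h)\leq2r$ for $p\in F$ and $|h|\leq\delta$. Put $X=2rA_2$ and $Y=4z|h|^2/r^2$. For such $p$ and $h$, \eqref{identity} yields
\[
32r^3G_p(h)\geq\rho(p\cdot h)^4-l^4\geq\frac{X^2}{8}+(X-Y)^2\geq\frac{Y^2}{16}=\frac{z^2|h|^4}{r^4}.
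\]
By (i), $G_p$ is convex along each ray from $0$, so $G_p(h)/|h|$ is nondecreasing along the ray. This extends the estimate to $|h|>\delta$ in the form stated.

For (iii), choose $v$ such that the real linear function $A_2$ vanishes at $v$. For $h=sv$ with $|s|\leq r/2$, we have $l\geq r/2$, and \eqref{identity} gives
\[
\frac{r^3}{2}G_p(sv)\leq\rho(p\cdot sv)^4-l^4=\frac{16z^2s^4}{r^4}\leq s^4. \qedhere
\]
\end{proof}

For the lower bound below, we propagate a one-step inequality by the monotonicity of the operator, as is done for uniformly h-quasiconvex functions in \cite[Section 4.2]{KLZZ}. For the upper bound we take short steps in a chosen horizontal direction, as in the games of \cite{KS, FLM}.

\begin{prop}[Two-sided estimate]\label{prop rate}
Let $u=\rho+\psi$ with $\psi\in C(\H)$ nonnegative, and set $\psi_k=S^k[u]-\rho$. Then $0\leq\psi_k\leq\psi$, and the following hold.
\begin{enumerate}
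\item[(i)] If $\psi(p_0)>0$ and $z_{p_0}\neq0$, then $\inf_{k\geq1}k\psi_k(p_0)>0$.
\item[(ii)] If $D$ is a bounded open set with $0\notin\ol D$ and $\psi=0$ on $\partial D$, then $\sup_{k\geq1}\sup_Dk\psi_k<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The bounds $0\leq\psi_k\leq\psi$ follow from $S[\rho]=\rho$ and the monotonicity of $S$.

(i) Take a smooth function $\varphi$ with compact support $F\subset\{z\neq0\}$ such that $0\leq\varphi\leq\psi$ and $\varphi(p_0)>0$. Let $l'_p$ be the first order Taylor polynomial of $h\mapsto\varphi(p\cdot h)$ at $0$. There is $M>0$ such that
\[
\varphi(p\cdot h)\geq l'_p(h)-M\min\{|h|^2,|h|\}\quad\text{for all }p\in F,\ h\in\C.
\]
Let $c$ be as in Lemma \ref{lem gauge}(ii), let $C_1=M^2/(4c)$, and let $0<m\leq\min\{1,c/M\}$. Considering $|h|\leq1$ and $|h|\geq1$ separately, we get
\[
c\min\{|h|^4,|h|\}-mM\min\{|h|^2,|h|\}\geq-C_1m^2.
\]
Thus $(\rho+m\varphi)(p\cdot h)\geq l_p(h)+ml'_p(h)-C_1m^2$ for $p\in F$. Averaging gives
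\[
S[\rho+m\varphi]\geq\rho+m\varphi-C_1m^2
\]
on $F$. The same inequality holds outside $F$, since $S[\rho+m\varphi]\geq\rho$. As $u\geq\rho+m\varphi$, iteration yields
\[
\psi_k\geq m\varphi-kC_1m^2.
\]
With $m=\theta/k$ and $\theta=\min\{1,\ c/M,\ \varphi(p_0)/(2C_1)\}$, we obtain $\psi_k(p_0)\geq\theta\varphi(p_0)/(2k)$.

(ii) By Lemma \ref{lem gauge}(iii), there are $C_2>0$ and $0<\delta\leq1/2$ such that each $p\in D$ has a unit vector $v$ with $G_p(sv)\leq C_2s^4$ for $|s|\leq\delta$. Let
\[
B=1+\max_{\ol D}|w|^2,\qquad\phi=B-|w|^2,\qquad m_k=\sup_{\ol D}\frac{\psi_k}{\phi}.
\]
Then $1\leq\phi\leq B$ on $\ol D$, and $m_k$ is finite and nonincreasing. We may assume that $m_k>0$ for all $k$.

Fix $p\in D$ and $0<\vep\leq\delta$. Let $(-s_-,s_+)$ be the component of $\{s\in(-\vep,\vep):p\cdot sv\in D\}$ containing $0$. Set $p_\pm=p\cdot(\pm s_\pm v)$ and $c_\pm=s_\mp/(s_++s_-)$. This combination is admissible at $p$, so
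\[
\psi_{k+1}(p)\leq c_+\psi_k(p_+)+c_-\psi_k(p_-)+C_2\vep^4.
\]
Moreover, $c_+\phi(p_+)+c_-\phi(p_-)=\phi(p)-s_+s_-$.

If $s_+=s_-=\vep$, the average of $\psi_k$ above is at most $m_k(\phi(p)-\vep^2)$. Otherwise, the nearer of the points $p_\pm$ lies on $\partial D$ and has weight at least $1/2$. At that point $\psi_k=0\leq m_k(\phi-1)$, so the average is at most $m_k(\phi(p)-1/2)$. In both cases,
\[
\psi_{k+1}(p)\leq m_k\phi(p)-m_k\vep^2+C_2\vep^4.
\]
Choose $\vep^2=\theta m_k$ with $\theta=\min\{1/(2C_2),\ \delta^2/m_0\}$. We get $m_{k+1}\leq m_k-\theta m_k^2/(2B)$, and hence $1/m_{k+1}\geq1/m_k+\theta/(2B)$. It follows that $\psi_k\leq Bm_k\leq2B^2/(\theta k)$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rate}]
The growth of $\eta$ implies that $u$ is coercive and that $b<\infty$. On $[a,b]$ we have $\chi(t)=\alpha+\beta t$, where $\beta=(\eta(b)-\eta(a))/(b-a)>0$. By the convexity of $\chi$, $\eta(t)\geq\alpha+\beta t$ for all $t\geq 0$. Thus $\psi=(u-\alpha)/\beta-\rho$ is nonnegative, positive in $D$ and zero on $\partial D$. Since $S^k[u]=\alpha+\beta S^k[\rho+\psi]$, the theorem follows from Proposition \ref{prop rate} and \eqref{LZ limit}.
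\end{proof}

\begin{example}\label{ex poly}
Let $\eta(t)=(t^4-1)^3$, so that
\[
u(x,y,z)=\big((x^2+y^2)^2+16z^2-1\big)^3.
\]
Since $\eta'(1)=0$ and $\eta(0)<\eta(1)$, we have $\chi(1)<\eta(1)$. The component $(a,b)$ containing $1$ has $a>0$. Otherwise we would have $\eta(t)\geq\eta(0)+\beta t$ with $\beta>0$, contrary to $\eta'(0)=0$. Hence $S^k[u]-\Gamma u$ is comparable to $1/k$ at each point of the sphere $\{\rho=1\}$ with $z\neq0$.

The condition $z\neq0$ cannot be removed from Theorem \ref{thm rate}. In the plane $z=0$ the lines through the origin are horizontal and $\rho=|w|$, so there $S[u]=\Gamma u$ in $D$.
\end{example}

\section{Topology of horizontally convex domains}

\subsection{Groups of corank one}
Let $V$ be a real vector space of dimension $d\geq1$, and let $\omega$ be an antisymmetric bilinear form on $V$, possibly degenerate or zero. We equip $V\times\R$ with the product $(w,z)\cdot(w',z')=(w+w',z+z'+\omega(w,w')/2)$. Horizontal segments and h-convex sets are defined as before, by means of
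\[
\Theta(p,q)=z_q-z_p-\frac12\omega(w_p,w_q).
\]
Every Carnot group with $\dim[\G,\G]=1$ has this form. Our argument uses the antisymmetry of $\Theta$ to cut the space of pairs into two symmetric halves.

\begin{prop}[Simple connectivity]\label{prop simply}
Every nonempty connected open h-convex set $\Omega\subset V\times\R$ is simply connected.
\end{prop}

\begin{proof}
Let $M=\Omega\times\Omega$, $Z=M\cap\{\Theta=0\}$ and $M_\pm=M\cap\{\pm\Theta\geq0\}$. Since $d\Theta\neq0$, the sets $M_\pm$ are smooth manifolds with common boundary $Z$. By h-convexity, the maps
\[
(p,q)\mapsto(p,(1-t)q+tp),\qquad0\leq t\leq1,
\]
form a deformation retraction of $Z$ onto the diagonal of $M$. In particular, $Z$ is connected. A component of $M_\pm$ missing $Z$ would be open and closed in $M$, so $M_\pm$ are connected as well.

Fix a base point $(p_0,p_0)$ and let $P=\pi_1(\Omega,p_0)$. The inclusion $Z\subset M$ maps $\pi_1(Z)$ isomorphically onto the diagonal subgroup $\Delta$ of $\pi_1(M)=P\times P$. Hence $\pi_1(Z)\to\pi_1(M_\pm)$ is injective, and van Kampen's theorem gives
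\[
P\times P=\pi_1(M_+)*_\Delta\pi_1(M_-).
\]
By the normal form in amalgamated products, the images $P_\pm$ of $\pi_1(M_\pm)$ generate $P\times P$ and satisfy $P_+\cap P_-=\Delta$.

The map $(p,q)\mapsto(q,p)$ interchanges $M_+$ and $M_-$. So the automorphism $(a,b)\mapsto(b,a)$ of $P\times P$ interchanges $P_+$ and $P_-$. But this automorphism preserves every subgroup containing $\Delta$, because
\[
(b,a)=(b,b)(a,b)^{-1}(a,a).
\]
Therefore $P_+=P_-=\Delta$. It follows that $P\times P=\Delta$, and $P$ is trivial.
\end{proof}

To pass from the fundamental group to the smooth type, we use the following theorem of Palmeira \cite{Pa}: if a simply connected smooth manifold of dimension $n\geq3$ has a smooth foliation of codimension one whose leaves are all diffeomorphic to $\R^{n-1}$, then it is diffeomorphic to $\R^n$.

\begin{prop}[Diffeomorphism type]\label{prop cell}
Every nonempty connected open h-convex set $\Omega\subset V\times\R$ is diffeomorphic to $\R^{d+1}$.
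\end{prop}

\begin{proof}
We argue by induction on $d$, for all forms $\omega$ at once. For $d=1$, the claim follows from Proposition \ref{prop simply} and the Riemann mapping theorem.

Let $d\geq2$ and choose a linear hyperplane $V'\subset V$. The left cosets of the subgroup $V'\times\R$ are parallel hyperplanes. The components of their intersections with $\Omega$ are the leaves of a smooth foliation of $\Omega$. After a left translation, each leaf is a connected open subset of $V'\times\R$ that is h-convex for the restriction of $\omega$. By the induction hypothesis, each leaf is diffeomorphic to $\R^d$. Proposition \ref{prop simply} and Palmeira's theorem complete the proof.
\end{proof}

\begin{rmk}
If $E\subset\H$ is open, then so is $L(E)$, as one sees by applying small left translations to a horizontal segment. If $E$ is connected, then so is $L(E)$. Thus the h-convex hull of any domain in $\H$ is diffeomorphic to $\R^3$.
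\end{rmk}

\subsection{General Carnot groups}
It remains to show that a second non-horizontal direction allows h-convex domains with a hole.

\begin{proof}[Proof of Theorem \ref{thm top}]
If $\G$ is abelian, h-convex sets are convex and (a) is classical. Together with Proposition \ref{prop cell}, this shows that (c) implies (a). Clearly (a) implies (b).

Suppose that $m=\dim[\G,\G]\geq2$. We use exponential coordinates $(w,\xi)$, where $w$ belongs to the first layer and $\xi\in\R^m$. Along the line $s\mapsto p\cdot\exp(sv)$ we have $w=w_p+sv$, and $\xi$ is a polynomial in $p$ and $sv$. Let
\[
\varphi(\xi)=(\xi_1^2+\xi_2^2-1)^2+\xi_3^2+\cdots+\xi_m^2-\frac14,\qquad\Omega_\vep=\{|w|^2+\vep\varphi(\xi)<0\}.
\]
For $0<\vep\leq1$, the set $\Omega_\vep$ lies in the bounded set $\Omega_1$, where $|w|<1/2$. Horizontal segments with $|v|=1$ and endpoints in $\Omega_1$ therefore have parameter length at most $1$. On all such segments, the second derivative of $\varphi(\xi)$ in $s$ is bounded in absolute value by a single constant $C$.

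If $\vep C\leq2$, the function $|w|^2+\vep\varphi(\xi)$ is convex on each of these segments, so $\Omega_\vep$ is h-convex. It deformation retracts onto $\{0\}\times\{\varphi<0\}$, which is homotopy equivalent to a circle. Thus (b) fails.
\end{proof}

\end{document}
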